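\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[The existence of vector wavelets]{Projective multiresolution analyses and the existence of vector wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{wavelets, Riesz bases, projective modules, $K$-theory, divergence-free fields, constant rank operators}
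\subjclass[2020]{Primary 42C40; Secondary 19L64, 35E20, 46L08}

\begin{abstract}
We determine which closed subspaces of $L^2(\R^n,\C^k)$, invariant under translations and under an integer dilation matrix $A$, have well-localized wavelet bases. Such a subspace is described by a field of subspaces of $\C^k$ over the compact manifold $(\R^n\setminus\{0\})/A^t$. We show that it has a localized Riesz basis of wavelets if and only if this field is a stably trivial vector bundle, and that it then has a band-limited orthonormal one. Both directions pass through projective multiresolution analyses. For dyadic dilation we go on to show that exponentially decaying orthonormal wavelets exist exactly for the kernels of homogeneous differential operators of constant rank, and compactly supported ones exactly when the field is constant.
\end{abstract}
\maketitle

Packer and Rieffel \cite{PR} observed that a multiresolution analysis with continuous Fourier transforms is essentially a vector bundle over the torus $\T^n$, and that this bundle need not be trivial. They built such \emph{projective} multiresolution analyses for diagonal dilations of the plane and computed the wavelet bundles, whose twist turned out to depend on the sign of the determinant. The theory was developed further in \cite{Pa,LaR,Ro}. In $L^2(\R^n)$ one can always do without non-trivial bundles, since well-localized orthonormal wavelets exist for every integer dilation \cite{Bo1}. Our aim is to show that for spaces of vector fields one cannot do without them, and that they decide exactly which of these spaces have good wavelet bases.

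The spaces in question are the closed subspaces $H$ of $L^2(\R^n,\C^k)$ which are invariant under all translations and under a dilation $A$. They include the divergence-free fields, the closed differential forms, the compatible strains of linear elasticity, and the fields of positive helicity. Individual cases have long been studied, with quite different outcomes. Battle and Federbush \cite{BF} constructed orthonormal divergence-free wavelets with exponential decay. Lemari\'e-Rieusset constructed compactly supported biorthogonal ones \cite{Le1}, and showed that they cannot be both orthonormal and compactly supported \cite{Le3}. On the line, Auscher \cite{Au} proved that the Hardy space has no well-localized orthonormal wavelet. Wavelets of definite helicity were introduced for the study of turbulence \cite{ASKK}, but they are built from a singular frame and are poorly localized.

We settle the general case in every dimension $n\ge2$. The space $H$ consists of the $f$ with $\hat f(\xi)\in E_\xi$, where $E$ is a field of subspaces of $\C^k$ over $M=(\R^n\setminus\{0\})/A^t$. Our main result, Theorem \ref{main}, holds for every integer dilation matrix:
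\begin{quote}
\emph{$H$ has a localized wavelet Riesz basis if and only if $E$ is a stably trivial vector bundle over $M$. It then has a band-limited orthonormal wavelet basis, of Schwartz class if $E$ is smooth.}
\end{quote}
The obstruction is a single integer, or an integer modulo $2$. It rules out every localized wavelet basis for the fields of positive helicity. In even dimensions it gives spaces which have projective multiresolution analyses, but none with a free wavelet module. For $A=2I$ we also obtain complete answers at the two finer levels of localization (Theorems \ref{exp} and \ref{cpt}):
\begin{quote}
\emph{$H$ has an orthonormal basis of localized wavelets with exponential decay if and only if it is the kernel of a homogeneous differential operator of constant rank. It has one with compact support if and only if $E_\xi$ does not depend on $\xi$.}
\end{quote}
Thus the constant rank condition of compensated compactness \cite{Mu} marks the exact scope of the theorem of Battle and Federbush.

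Several of the ideas have earlier sources. Auscher \cite{Au} and Lemari\'e-Rieusset \cite{Le2} showed that regular scalar wavelets, orthonormal or biorthogonal, give rise to continuous fields of finite-dimensional spaces. Our fibrewise analysis of the fine scales is that of Ron and Shen \cite{RS}. In odd dimensions the obstruction has the same origin as the fermion doubling theorem \cite{NN}. There is also an analogy with the topological obstructions to localized Wannier bases \cite{BPC,LT}, where only one scale is present.

Here is the plan of the paper. Section 1 fixes the meaning of ``localized''. In Section 2 we extend the definition of Packer and Rieffel to the spaces $H$, and show that every localized Riesz basis produces a projective multiresolution analysis. Section 3 collects the topology we need. In Section 4 we compute the class of the wavelet module, which yields the obstruction. In Section 5 we construct projective multiresolution analyses, prove the main theorem, and give examples. Section 6 treats exponential decay and compact support.

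Scalars are complex throughout. We determine the possible numbers of generators only up to finitely many values.

\section{The setting}

Fix $n\ge2$ and an integer $n\times n$ matrix $A$ with no eigenvalues in the closed unit disc. Put
\[
N=|\det A|,\qquad \e=\operatorname{sign}\det A,\qquad B=A^t,\qquad \Omega=\R^n\setminus\{0\}.
\]
(Our $B$ is the inverse of that in \cite{PR}.) We give the frequency space a Euclidean norm for which $|B\xi|\ge\lambda|\xi|$ with some $\lambda>1$. The orbit space $M=\Omega/B^{\Z}$ is a compact manifold. It is obtained by gluing the two boundary components of the shell between the unit sphere $S$ and $BS$.

Write $\hat f(\xi)=\int f(t)e^{-2\pi it\cdot\xi}dt$ and $(Df)(t)=N^{1/2}f(At)$. An \emph{invariant subspace} is a non-zero closed subspace $H\subset L^2(\R^n,\C^k)$ which is preserved by all translations and satisfies $DH=H$. By the classical description of translation-invariant subspaces,
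\[
H=\{f: p\hat f=\hat f\},
\]
where $p$ is a measurable function with values in the orthogonal projections of $\C^k$, and $p(B\xi)=p(\xi)$. We call $p$ the \emph{symbol} of $H$, and put $E_\xi=\ran p(\xi)$. We say that $p$ is continuous, or smooth, if it is so on $\Omega$ after a change on a null set. Then $E$ is a vector bundle of some rank $r\ge1$, which we regard both over $\Omega$ and over $M$.

Functions $\psi^1,\dots,\psi^L\in H$ generate a \emph{wavelet Riesz basis} of $H$ if the functions
\[
\psi^l_{j,\g}(t)=N^{j/2}\psi^l(A^jt-\g),\qquad 1\le l\le L,\quad j\in\Z,\quad\g\in\Z^n,
\]
form a Riesz basis of $H$. Orthonormal wavelet bases are defined in the same way. We call $j$ the \emph{level}.

Following \cite{PR}, let $\Xi$ be the space of continuous $\eta:\R^n\to\C^k$ for which $\sum_{\nu\in\Z^n}|\eta(x+\nu)|^2$ converges locally uniformly in $x$, and let $\|\eta\|_\Xi^2$ be the supremum of this sum. For $\delta>0$ put $w_\delta(\xi)=\min(|\xi|,|\xi|^{-1})^\delta$.

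\begin{definition}
A function $\psi$ is \emph{localized} if $\hat\psi=w_\delta\eta$ for some $\delta>0$ and $\eta\in\Xi$.
\end{definition}

This is a weak requirement. It holds if $\hat\psi$ is continuous, is $O(|\xi|^\delta)$ at $0$, and is $O(|\xi|^{-n/2-\delta})$ at infinity, for some $\delta>0$. For localized $\psi$, Parseval's identity on $\R^n/B^j\Z^n$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{level}
\begin{split}
\sum_\g|\langle f,\psi_{j,\g}\rangle|^2
&=\int_{\R^n/B^j\Z^n}\Big|\sum_{\xi\in x+B^j\Z^n}\hat\psi(B^{-j}\xi)^*\hat f(\xi)\Big|^2dx\\
&\le\|\eta\|_\Xi^2\int w_\delta(B^{-j}\xi)^2|\hat f(\xi)|^2d\xi .
\end{split}
\end{equation}
Since $|B^j\xi|$ grows geometrically with $j$, we also have
\begin{equation}\label{wsum}
\sum_{j\in\Z}w_\delta(B^j\xi)^2\le C_\delta ,
\end{equation}
with locally uniform convergence on $\Omega$.

\begin{proposition}\label{symbol}
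If $H$ has a wavelet Riesz basis with localized generators $\psi^l$, then $p$ is continuous, and for every $\xi\in\Omega$ the space $E_\xi$ is spanned by the vectors $\hat\psi^l(B^j\xi)$. If the $\psi^l$ are Schwartz functions, then $p$ is smooth.
\end{proposition}

\begin{proof}
Let $a,b$ be the Riesz bounds and let $f\in H$. Apply the frame inequalities to the translates $f(\cdot-y)$. By \eqref{level}, the contribution of level $j$ is a periodic function of $y$ with mean $\sum_l\int|\hat\psi^l(B^{-j}\xi)^*\hat f(\xi)|^2d\xi$. By \eqref{level} and \eqref{wsum}, the sum over $j$ converges uniformly in $y$. Taking means, we find that
\[
C(\xi)=\sum_{j,l}\hat\psi^l(B^j\xi)\hat\psi^l(B^j\xi)^*
\]
satisfies $ap\le C\le bp$ almost everywhere. Now $C$ is continuous on $\Omega$, so its spectrum lies in $\{0\}\cup[a,b]$ everywhere. Its range projection is therefore continuous, and equals $p$ almost everywhere. For Schwartz generators the series can be differentiated term by term on $\Omega$.
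\end{proof}

The same averaging, applied to finitely many levels at a time, shows that $\sum_j|\hat\psi(B^j\xi)|^2$ is bounded for any generator $\psi$ of a wavelet Riesz basis with $\hat\psi\in\Xi$. Hence $\hat\psi(0)=0$. In particular, generators of Schwartz class are automatically localized.

\section{Projective multiresolution analyses and Riesz bases}

In Sections 2--4 the symbol $p$ is continuous, and we set $p(0)=0$. For $x\in\T^n$ we call the points of $x+\Z^n$ the \emph{sites} over $x$. Put $\cH_x=\ell^2(x+\Z^n,\C^k)$, and let $\hat f_x\in\cH_x$ be the restriction of $\hat f$. A local lift of $x$ to $\R^n$ identifies $\cH_x$ with $\ell^2(\Z^n,\C^k)$. Continuity of a family of operators will mean norm continuity under these identifications.

Let $P(x)$ be multiplication by $p$ on $\cH_x$. For small $x\in\R^n$ let $p_0(x)$ be its part at the site $\xi=x$, that is, the projection onto $E_x$. Because $p$ is $B$-invariant, it is uniformly continuous outside each neighborhood of $0$. So $P$ is continuous on $\T^n\setminus\{0\}$, and $P-p_0$ is continuous at $0$.

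Let $\pi:\T^n\to\T^n$ be the $N$-fold covering $\pi(y)=By$. For a field of spaces $G$ put
\[
(\pi_*G)(x)=\bigoplus_{\pi(y)=x}G(y).
\]
The map $\xi\mapsto B^{-1}\xi$ matches the sites over $x$ with the sites over these points $y$. It identifies $\cH$ with $\pi_*\cH$, and $P$ with $\pi_*P$. If a subspace of $L^2$ is defined by the condition $\hat f_x\in V(x)$, then its image under $D$ is defined by $\hat f_x\in(\pi_*V)(x)$.

An initial space must account for all of $H$ at low frequencies, and $E_x$ usually has no limit at $0$. We allow exactly this singularity.

\begin{definition}\label{pmra}
Let $V(x)\subset\ran P(x)$, for $x\in\T^n\setminus\{0\}$, be finite-dimensional subspaces with orthogonal projections $\Pi(x)$. The field $V$ is \emph{admissible} if $\Pi$ is continuous and, as $x\to0$, the operator $\Pi(x)-p_0(x)$ converges in norm to a projection $F$ which annihilates the site $0$. It is a \emph{projective multiresolution analysis} of $H$ if in addition $V\subset\pi_*V$.
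\end{definition}

For small $x$ the projection $\Pi(x)$ is close to the projection $p_0(x)+F$. So the rank $q$ of $V$ is $r+\operatorname{rank}F\ge r$. When $H=L^2(\R^n)$, the field $V$ extends to a bundle over $\T^n$, and its sections form the initial module of a projective multiresolution analysis in the sense of \cite{PR}.

\begin{proposition}
If $V$ is a projective multiresolution analysis of rank $q$, then $V_1=\pi_*V$ is admissible, and $W=V_1\ominus V$ extends to a vector bundle of rank $(N-1)q$ over all of $\T^n$.
\end{proposition}

\begin{proof}
The preimages of a small $x$ are the points $B^{-1}x+z$ with $z\in\ker\pi$, and $p_0(x)$ corresponds to $p_0(B^{-1}x)$. Hence $\pi_*\Pi-p_0$ converges to $F\oplus\bigoplus_{z\ne0}\Pi(z)$. It follows that the projections $\pi_*\Pi-\Pi$ converge in norm at $0$.
\end{proof}

We call $W$ the \emph{wavelet bundle}. Its sections form a finitely generated projective $C(\T^n)$-submodule of $\Xi$, the \emph{wavelet module}.

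For an orthonormal wavelet basis the initial space is the span of the negative levels. For a Riesz basis this span need not be invariant under integer translations \cite{Bo2}. We use instead the orthogonal complement of the remaining levels.

\begin{theorem}\label{riesz}
If $H$ has a wavelet Riesz basis with $L$ localized generators, then $H$ has a projective multiresolution analysis whose wavelet bundle is trivial of rank $L$. In particular $L=(N-1)q$ for some integer $q\ge r$.
\end{theorem}

\begin{proof}
Write $\hat\psi^l=w_\delta\eta^l$. After decreasing $\delta$ we have $\eta^l(0)=0$. For $x\in\R^n$ define
\[
T(x):\bigoplus_{j\ge0}\ell^2(\Z^n/B^j\Z^n)\otimes\C^L\longrightarrow\ell^2(\Z^n,\C^k)
\]
by sending the basis vector $(j,c,l)$ to the sequence which equals $\hat\psi^l(B^{-j}(x+\nu))$ for $\nu$ in the coset $c$, and is $0$ elsewhere. The Cauchy--Schwarz inequality on each coset, followed by \eqref{wsum}, gives
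\[
\|T(x)^*v\|^2\le\sum_{j,l}\|\eta^l\|_\Xi^2\sum_\nu w_\delta(B^{-j}(x+\nu))^2|v(\nu)|^2\le C_\delta\sum_l\|\eta^l\|_\Xi^2\,\|v\|^2 .
\]
If the generators are allowed to depend on $j$, the same bound holds with a supremum over $j$.

We claim that $T$ is continuous. Each $\eta^l$ is a limit in $\Xi$ of functions in $C_c(\Omega)$, so by the bound we may assume that $\hat\psi^l\in C_c(\Omega)$. Then $T(x+h)-T(x)$ is the operator of the same form whose generators at level $j$ are $\hat\psi^l(\cdot+B^{-j}h)-\hat\psi^l$. Since $|B^{-j}h|\le|h|$, their quotients by $w_\delta$ tend to $0$ in $\Xi$ as $h\to0$, uniformly in $j\ge0$. This proves the claim.

The Fourier expansion behind \eqref{level} identifies the synthesis operator of the levels $j\ge0$ with the direct integral of the $T(x)$ over $[0,1]^n$. Hence $a\le T(x)^*T(x)\le b$ for almost every $x$, and so for every $x$, where $a,b$ are the Riesz bounds. The range $U(x)\subset\cH_x$ of $T(x)$ is thus closed. It depends only on $x$ modulo $\Z^n$, and its projection $Q=T(T^*T)^{-1}T^*$ is continuous on all of $\T^n$. Clearly $Q\le P$. Put $\Pi=P-Q$ and $V=\ran\Pi$.

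Next we show that $\Pi$ has finite rank. If $\hat f_x\in V(x)$ for almost all $x$, then $f$ lies in $H$ and is orthogonal to all levels $j\ge0$. The lower frame bound and \eqref{level} give
\[
a\|f\|^2\le\int\omega|\hat f|^2,\qquad\text{where}\quad \omega(\xi)=\sum_l\|\eta^l\|^2_\Xi\sum_{j>0}w_\delta(B^j\xi)^2 .
\]
So $a\Pi(x)\le\Pi(x)\omega\Pi(x)$ for almost every $x$. The function $\omega$ is bounded and vanishes at infinity, so it acts compactly on $\cH_x$. Thus $\Pi(x)$ has finite rank for almost every $x$, and by continuity for every $x\neq0$. As $x\to0$, the operator $\Pi-p_0$ tends to $P(0)-Q(0)$, a projection which annihilates the site $0$. So $V$ is admissible.

Finally, let $U_1(x)\subset U(x)$ be the image under $T(x)$ of the levels $j\ge1$. The definition of $T$ shows that $U_1=\pi_*U$. Hence $V\subset\pi_*V$ and $W=U\ominus U_1$. Since $T(x)$ is bounded below, the projections of the level $0$ vectors $\hat\psi^l_x$ onto $W(x)$ form a basis of $W(x)$. These are $L$ continuous sections over $\T^n$.
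\end{proof}

We record the Hilbert space form of the last step. Let $\cU_j$ be the closed span of the levels $\ge j$ of a wavelet Riesz basis. The $\cU_j$ have dense union in $H$ and zero intersection, so
\begin{equation}\label{gs}
H=\bigoplus_{j\in\Z}D^j(\cU_0\ominus\cU_1).
\end{equation}
Both $\cU_0$ and $\cU_1$ are invariant under integer translations. So the integer translates of the projections of the $\psi^l$ onto $\cU_0\ominus\cU_1$ form a Riesz basis of that space.

\section{A review of vector bundles over $\T^n$ and $M$}

A bundle is \emph{stably trivial} if its sum with some trivial bundle is trivial. We use the following standard facts \cite{At,Hu}.
\begin{enumerate}
\item[(K1)] The group $\tilde K^0(S^i)$ is zero for odd $i$. For even $i$ the integral of the Chern character maps it isomorphically onto $\Z$. By clutching, it equals $\pi_{i-1}(U(m))$ for $m\ge i$.
\item[(K2)] For $G\in K^0(\T^n)$ the number $\chi(G)=\langle\ch G,[\T^n]\rangle$ is an integer.
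\item[(K3)] Let a bundle over $\T^n$ be trivialized on a small ball, and reglued along the boundary by a map $g:S^{n-1}\to U(m)$. Its class then changes by $\beta(g)$, the pull-back of the class of $g$ in $\tilde K^0(S^n)$ under the collapsing map $\T^n\to S^n$.
\item[(K4)] On a compact $n$-manifold, a stably trivial bundle of rank at least $n/2$ is trivial.
\end{enumerate}
For even $n$ we put $\deg g=\chi(\beta(g))$. By (K1) this identifies $\pi_{n-1}(U(m))$ with $\Z$ for $m\ge n$.

\begin{lemma}\label{push}
If $G$ is a trivial bundle over $\T^n$, then so is $\pi_*G$. For any bundle $G$ over $\T^n$ we have $\chi(\pi_*G)=\e\chi(G)$.
\end{lemma}

\begin{proof}
The characters $y\mapsto e^{2\pi i\g\cdot y}$, with $\g$ running through representatives of $\Z^n/A\Z^n$, form a frame of $\pi_*\C$. Next, $\pi^*\pi_*G$ is the sum of the $N$ translates of $G$ by $\ker\pi$. Since $\pi$ has degree $\e N$, we get $\e N\chi(\pi_*G)=N\chi(G)$.
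\end{proof}

For odd $n$ put $c(E)=\langle\ch E,[S]\rangle\in\Z$. By (K1), the bundle $E$ is stably trivial over $\Omega$ exactly when $n$ is even or $c(E)=0$. In that case there is a \emph{stable trivialization}, by which we mean a continuous family of unitaries
\[
\theta(\xi):\C^{r+m}\to E_\xi\oplus\C^m,\qquad\xi\in\Omega,
\]
with $m\ge n$. Its failure to descend to $M$ is measured by
\[
g_\theta(\xi)=\theta(\xi)^{-1}\theta(B^{-1}\xi)\in U(r+m).
\]

\begin{proposition}\label{orbit}
For odd $n$, the bundle $E$ is stably trivial over $M$ if and only if $c(E)=0$. For even $n$, the class $d(E)$ of $\deg g_\theta$ in $\Z/(1-\e)\Z$ does not depend on $\theta$, and $E$ is stably trivial over $M$ if and only if $d(E)=0$.
\end{proposition}

\begin{proof}
After enlarging $m$, any other stable trivialization has the form $\theta h$ with $h:\Omega\to U(r+m)$, and $g_{\theta h}=h^{-1}g_\theta\,(h\circ B^{-1})$. For even $n$ this gives
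\[
\deg g_{\theta h}=\deg g_\theta+(\e-1)\deg h,
\]
so $d(E)$ is well defined. If $E$ is stably trivial over $M$, there is a $\theta$ with $g_\theta=1$, and the invariants vanish.

Conversely, suppose that the relevant invariant vanishes. Then we can choose $\theta$ with $g_\theta$ null-homotopic, by the last formula for even $n$ and by (K1) for odd $n$. So there is a map $h$ on the shell between $S$ and $BS$ which equals $1$ on $S$ and $g_\theta$ on $BS$. Then $\theta h$ takes the same value at $\xi\in BS$ as at $B^{-1}\xi\in S$, and hence descends to $M$.
\end{proof}

\section{The structure of the wavelet module}

Let $V$ be an admissible field, with $F$ as in Definition \ref{pmra}.

\begin{proposition}\label{odd}
If an admissible field exists, then $E$ is stably trivial over $\Omega$.
\end{proposition}

\begin{proof}
Only odd $n$ needs an argument. On a small sphere about $0$ we have $V\cong E\oplus\ran F$. This sphere bounds the complement of a ball in $\T^n$, and $V$ is a bundle over that complement. So $\ch V$ integrates to zero over the sphere, that is, $c(E)=0$.
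\end{proof}

A stable trivialization $\theta$ lets us fill in the puncture. For small $x\ne0$, the columns of $\theta(x)$, together with a fixed orthonormal basis of $\ran F$, form an orthonormal system in $\ell^2(\Z^n,\C^k)\oplus\C^m$. By a \emph{$\theta$-frame} of $V$ we mean a continuous frame of $V\oplus\C^m$, on a punctured neighborhood of $0$, which differs from such a system by $o(1)$ as $x\to0$. We obtain one by applying $\Pi(x)\oplus1$ to the system. Any two are homotopic through frames near $0$, because the unitary group of $\ran F$ is connected. Let $V_\theta$ be the extension of $V\oplus\C^m$ to a bundle over $\T^n$ for which a $\theta$-frame extends to a frame at $0$. It is well defined up to isomorphism.

\begin{theorem}\label{index}
Let $V$ be a projective multiresolution analysis of $H$ with wavelet bundle $W$. Then for every stable trivialization $\theta$ we have, in $K^0(\T^n)$,
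\[
[W]=[\pi_*(V_\theta)]-[V_\theta]-(N-1)m-\beta(g_\theta).
\]
In particular, for even $n$,
\begin{equation}\label{twist}
\chi(W)=(\e-1)\chi(V_\theta)-\deg g_\theta .
\end{equation}
\end{theorem}

\begin{proof}
We fill in the puncture of $V_1$ in two ways. First, $V_1=V\oplus W$. A $\theta$-frame of $V$, together with a continuous orthonormal frame of $W$ near $0$, is a $\theta$-frame of $V_1$. Thus
\[
(V_1)_\theta\cong V_\theta\oplus W .
\]

Second, $V_1=\pi_*V$. Put $\theta'=\theta\circ B^{-1}=\theta g_\theta$, which is also a stable trivialization. Away from $0$ we have $\pi_*(V_\theta)=V_1\oplus\pi_*\C^m$. By Lemma \ref{push} we can identify $\pi_*\C^m$ unitarily with $\C^m\oplus\C^{(N-1)m}$ over $\T^n$. After composing with a constant matrix, we may assume that at $x=0$ the first summand is the copy of $\C^m$ at $y=0$.

A frame of $\pi_*(V_\theta)$ near $0$ is given by a $\theta$-frame of $V$ evaluated at $B^{-1}x$, together with continuous orthonormal frames of $V$ and of $\C^m$ at the other preimages of $x$. Up to $o(1)$, this is a $\theta'$-frame of $V_1$ together with a fixed orthonormal basis of $\C^{(N-1)m}$. Thus
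\[
(V_1)_{\theta'}\oplus\C^{(N-1)m}\cong\pi_*(V_\theta).
\]

A $\theta'$-frame is obtained from a $\theta$-frame by multiplying by $g_\theta\oplus1$. So (K3) gives $[(V_1)_{\theta'}]=[(V_1)_\theta]+\beta(g_\theta)$, and the first formula follows. Applying $\chi$ and Lemma \ref{push} gives \eqref{twist}.
\end{proof}

For $H=L^2(\R^2)$ we can take $g_\theta=1$. Then \eqref{twist} is the formula for the twist of the wavelet module which Packer and Rieffel found for their examples. In general, its first term is the part of the twist which depends on the choice of $V$, and its second term is imposed by $H$.

\begin{corollary}\label{obstruct}
If $H$ has a projective multiresolution analysis with stably trivial wavelet bundle, then $E$ is stably trivial over $M$.
\end{corollary}

\begin{proof}
For odd $n$ we have $c(E)=0$ by Proposition \ref{odd}. For even $n$ we have $\chi(W)=0$, so $d(E)=0$ by \eqref{twist} and (K2). Now apply Proposition \ref{orbit}.
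\end{proof}

\section{The ``scaling functions'' and the main theorem}

If $E$ is trivial over $M$, a Fourier multiplier identifies $H$ with $r$ copies of $L^2(\R^n)$. A stably trivial bundle permits no such reduction, and we construct the scaling functions directly. We trap $V$ between two large balls of comparable radii, which makes the scaling equation automatic.

\begin{theorem}\label{build}
Let $p$ be continuous, let $\theta$ be a stable trivialization of $E$ over $\Omega$, and let $1<\kappa<\lambda$. For every sufficiently large $q$ there is a projective multiresolution analysis $V$ of rank $q$ such that $V_\theta$ is trivial and
\begin{equation}\label{trap}
\bigoplus_{|\xi|\le\rho}E_\xi\ \subset\ V(x)\ \subset\bigoplus_{|\xi|\le\kappa\rho}E_\xi .
\end{equation}
Here the sums are over the sites over $x$, and the radius $\rho$ tends to infinity with $q$.
\end{theorem}

\begin{proof}
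If \eqref{trap} holds, then $\pi_*V$ contains $E_\xi$ whenever $|B^{-1}\xi|\le\rho$, hence whenever $|\xi|\le\lambda\rho$. So $V\subset\pi_*V$. It therefore suffices to find an admissible $V$ with the two stated properties.

Let $v$ be the volume of the unit ball, and define $\rho$ by $q=rv\rho^n(1+\kappa^n)/2$. Divide $\T^n$ into closed cubical cells of side $1/4$. Let $\Delta=[-1/4,1/4]^n$, let $\ell$ be its diameter, and let $X$ be the subcomplex $\T^n\setminus\operatorname{int}\Delta$.

Over each cell $\sigma$ of $X$ we define two bundles. Let $I_\sigma$ be the sum of the restrictions of $E$ to those lifts of $\sigma$ to $\R^n$ which are \emph{contained in} the ball $|\xi|\le\rho+\ell$. Let $O_\sigma$ be the sum over those lifts which \emph{meet} the ball $|\xi|\le\kappa\rho-\ell$. For large $q$, if $\tau$ is a face of $\sigma$, then
\begin{equation}\label{faces}
I_\sigma\subset I_\tau\subset O_\tau\subset O_\sigma\qquad\text{over }\tau .
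\end{equation}
Counting lattice points shows that the ranks of $I_\sigma$ and $O_\sigma$ are asymptotic to $rv\rho^n$ and $rv\kappa^n\rho^n$. So for large $q$,
\begin{equation}\label{room}
\operatorname{rank}I_\sigma+n\le q\le\operatorname{rank}O_\sigma-n .
\end{equation}

We will take $V(x)$ to be the range of a continuous family of isometries $\Phi(x):\C^q\to\cH_x$. We begin over $\Delta$. Consider the sum of the spaces $E_{x+\nu}$ over those $\nu\ne0$ for which $\Delta+\nu$ meets the ball of radius $\rho+\ell$. Consider also the sum over those $\nu\ne0$ for which $\Delta+\nu$ lies in the ball of radius $\kappa\rho-\ell$. By the same count, and since $\Delta$ is contractible, there is a bundle $G$ of rank $q-r$ over $\Delta$ lying between these two. Identify $G$ unitarily with $\C^m\oplus\C^{q-r-m}$, and for $x\in\Delta\setminus\{0\}$ put
\[
\Phi(x)=\theta(x)\oplus1:\ \C^{r+m}\oplus\C^{q-r-m}\longrightarrow E_x\oplus G(x).
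\]
Over every cell $\sigma\subset\partial\Delta$ we then have
\begin{equation}\label{between}
I_\sigma\subset\ran\Phi\subset O_\sigma .
\end{equation}

We extend $\Phi$ over the remaining cells of $X$, by induction on their dimension, so that \eqref{between} continues to hold. By \eqref{faces}, the condition for $\sigma$ already holds over $\partial\sigma$. Trivialize the pair $I_\sigma\subset O_\sigma$ as $\C^i\subset\C^o$. We must extend a map from $\partial\sigma$ into the space $Y$ of isometries $\C^q\to\C^o$ whose range contains $\C^i$.

The map $\Phi\mapsto\Phi^*|_{\C^i}$ fibres $Y$ over the Stiefel manifold of $i$-frames in $\C^q$, which is $2(q-i)$-connected. The fibre is the Stiefel manifold of $(q-i)$-frames in $\C^{o-i}$, which is $2(o-q)$-connected. By \eqref{room}, $Y$ is non-empty and $n$-connected, so the extension exists.

The field $V=\ran\Phi$ is admissible, since it equals $E_x\oplus G(x)$ near $0$. It satisfies \eqref{trap}, by \eqref{between} and the choice of $G$. Finally, $\Phi\oplus1$ is a frame of $V\oplus\C^m$ over all of $\T^n\setminus\{0\}$. Near $0$ it becomes a $\theta$-frame when the copy of $\C^m$ in $G$ is interchanged with the added copy. This interchange is connected to the identity in $U(2m)$, and so $V_\theta$ is trivial.
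\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A$ be any integer dilation matrix, and let $H\subset L^2(\R^n,\C^k)$ be an invariant subspace with symbol $p$. The following are equivalent.
\begin{enumerate}
\item $H$ has a wavelet Riesz basis with localized generators.
\item $H$ has an orthonormal wavelet basis whose generators have Fourier transforms in $C_c(\Omega)$.
\item The symbol $p$ is continuous, and $E$ is stably trivial over $M$.
\end{enumerate}
They remain equivalent if we require Schwartz generators in (1), Fourier transforms in $C_c^\infty(\Omega)$ in (2), and a smooth symbol in (3). In both versions the number of generators is $(N-1)q$ for an integer $q\ge r$, and when the conditions hold every sufficiently large $q$ occurs in (2).
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Proposition \ref{symbol}, Theorem \ref{riesz} and Corollary \ref{obstruct} show that (1) implies (3), and give the restriction on the number of generators.

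Assume (3). Choose $\theta$ with $g_\theta=1$, and take $V$ from Theorem \ref{build} with $q$ large. By Theorem \ref{index} and Lemma \ref{push} the bundle $W$ is stably trivial, and by (K4) it is trivial. The members of a continuous orthonormal frame of $W$ are continuous functions $\hat\psi^l$ on $\R^n$. By \eqref{trap} they vanish unless $|\xi|>\rho$ and $|B^{-1}\xi|\le\kappa\rho$.

Let $\cV=\{f:\hat f_x\in V(x)\text{ a.e.}\}$. The integer translates of the $\psi^l$ form an orthonormal basis of $D\cV\ominus\cV$. By \eqref{trap}, the space $D^j\cV$ contains every $f\in H$ with $\hat f$ supported where $|B^{-j}\xi|\le\rho$, and all its members have $\hat f$ supported where $|B^{-j}\xi|\le\kappa\rho$. So these spaces have dense union in $H$ and zero intersection. This proves (2).

Now let $p$ be smooth. We must replace $W$ by a smooth bundle. Choose a smooth $u:\R^n\to[0,1]$ which is $1$ for $|\xi|\le\rho-1$ and $0$ for $|\xi|\ge\rho$, and put $Z=\Pi-uP$. The matrix entries $Z(\xi,\xi+\nu)$ are continuous functions of $\xi$, and they vanish unless both sites have norm between $\rho-1$ and $\kappa\rho$. Convolve all of them with the same real mollifier of small support. This gives a smooth self-adjoint $Z'$ such that $uP+PZ'P$ is uniformly close to $\Pi$.

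Let $\Pi'$ be the spectral projection of $uP+PZ'P$ for $(1/2,\infty)$. Its range satisfies \eqref{trap} with the radii $\rho-2$ and $\kappa\rho+1$. Moreover $\Pi'$ is smooth away from $0$, and $\Pi'-p_0$ extends smoothly across $0$. For large $\rho$ we have $\kappa\rho+1<\lambda(\rho-2)$, so $\Pi'$ defines a projective multiresolution analysis with smooth wavelet bundle $W'$. The projections onto $W$ and $W'$ are uniformly close, so $W'$ is trivial. We now argue as before with a smooth orthonormal frame of $W'$.
\end{proof}

\begin{corollary}\label{homog}
Let $A=aI$ for an integer $a\ge2$, and let $p$ be continuous and positively homogeneous of degree $0$. Then $H$ has a localized wavelet Riesz basis if and only if $n$ is even or $c(E)=0$. This is always the case if $p(-\xi)=p(\xi)$.
\end{corollary}

\begin{proof}
A stable trivialization over $S$, extended to be constant on rays, descends to $M$. This gives the first statement. For odd $n$ the antipodal map reverses the orientation of $S$, so an even symbol has $c(E)=-c(E)$.
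\end{proof}

We give three examples. First, the divergence-free fields on $\R^3$ are the sum of the positive and negative spectral subspaces of $\operatorname{curl}$, for which
\[
E^\pm_\xi=\{v:i\xi\times v=\pm|\xi|v\}.
\]
Over $S^2$ these are the tangent bundle, regarded as a complex line bundle, and its conjugate. So $|c(E^\pm)|=2$. Neither helicity space has a localized wavelet Riesz basis, for any integer dilation factor $a\ge2$ and any number of generators, although their sum has an orthonormal one of Schwartz class. The positive energy space of the Weyl operator is excluded in the same way, since its bundle is the Hopf bundle.

Second, let $n$ be even. Every element of $\Z/(1-\e)\Z$ equals $d(E)$ for some symbol: glue a trivial bundle over the shell by a map of the required degree, and embed the result in some $M\times\C^k$. If $d(E)\ne0$, then $H$ has projective multiresolution analyses by Theorem \ref{build}, but by \eqref{twist} none of their wavelet modules is free.

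Third, on $\R^6=\C^3$ consider the fields with $\sum_{i=1}^3\partial f_i/\partial z_i=0$. Here $E_\xi$ is the orthogonal complement of $\xi$ in $\C^3$, so its bundle of unitary frames over $S^5$ is $U(3)$. This has no section, since $\pi_4(U(3))=0$ and $\pi_4(U(2))\neq0$. Thus $E$ is not trivial, and yet $H$ has an orthonormal basis of Schwartz wavelets.

\section{Exponential decay and compact support}

In this section $A=2I$, and $|\xi|$ is the usual norm. A \emph{constant rank operator} is a differential operator whose symbol $\Lambda(\xi)$ is a matrix of homogeneous polynomials of a common degree, with the same rank at all points of $\Omega$. Its kernel in $L^2(\R^n,\C^k)$ corresponds to $E_\xi=\ker\Lambda(\xi)$. The following known observation also underlies the construction of potentials in \cite{Ra}.

\begin{lemma}\label{rational}
Let $R(\xi)$ be the symbol of a constant rank operator, and suppose that it is positive semi-definite. Then the projection onto $\ker R(\xi)$ has the form $J(\xi)/h(\xi)$, where $h$ and the entries of $J$ are homogeneous polynomials of a common degree, and $h$ has no zeros in $\Omega$.
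\end{lemma}

\begin{proof}
Write $\det(z-R(\xi))=z^i\,h_1(\xi,z)$, where $i=\dim\ker R(\xi)$. By the spectral theorem the projection is $h_1(\xi,R(\xi))/h_1(\xi,0)$.
\end{proof}

\begin{theorem}\label{exp}
For an invariant subspace $H$ the following are equivalent.
\begin{enumerate}
\item $H$ is the kernel of a constant rank operator.
\item $H$ has a wavelet Riesz basis with generators in $C_c^\infty(\R^n,\C^k)$.
\item For every $s$, $H$ has an orthonormal wavelet basis with localized generators of class $C^s$, whose derivatives of order at most $s$ are $O(e^{-c|t|})$ for some $c>0$.
\item $H$ has a wavelet Riesz basis with localized generators $\psi^l$ such that $e^{c|t|}\psi^l\in L^2$ for some $c>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) implies (4). Assume (4). The $\hat\psi^l$ are holomorphic near $\R^n$. For $\xi\in\Omega$ the function $z\mapsto(1-p(\xi))\hat\psi^l(z\xi)$ vanishes at all the points $z=2^{-j}$, and hence identically. So the homogeneous terms of the Taylor series of the $\hat\psi^l$ at $0$, evaluated at $\xi$, lie in $E_\xi$. A vector orthogonal to all of them is orthogonal to $\hat\psi^l(z\xi)$ for all real $z$, and hence to $E_\xi$ by Proposition \ref{symbol}.

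By compactness of $S$, finitely many of these terms $b_i$ span $E_\xi$ for every $\xi\in\Omega$. Let $d_i$ be their degrees, and let $d=\max d_i$. Lemma \ref{rational}, applied to $R=\sum_i|\xi|^{2(d-d_i)}b_ib_i^*$, gives $1-p=J/h$. Then $J$ is the symbol of a constant rank operator with kernel $H$. This proves (1).

Now assume (1). We first perturb a band-limited basis, in the spirit of \cite{KP}. Lemma \ref{rational}, applied to $\Lambda^*\Lambda$, gives $p=J/h$. So $p$ is smooth, homogeneous and even. By Corollary \ref{homog} and Theorem \ref{main}, there is an orthonormal wavelet basis with $\hat\psi^l\in C_c^\infty(\Omega)$. Fix a large integer $s$. We have
\[
\hat\psi^l=|\xi|^{2s+2}J\hat f^l,\qquad\text{where}\quad \hat f^l=\hat\psi^l/(|\xi|^{2s+2}h),
\]
and $f^l$ is a Schwartz function. In the first formula replace $f^l$ by a function in $C_c^\infty$ which is close to it in the Schwartz topology. We obtain $\varphi^l\in C_c^\infty\cap H$ for which
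\begin{equation}\label{close}
\|(\hat\varphi^l-\hat\psi^l)/w_{s+1}\|_\Xi
\end{equation}
is as small as we please. By \eqref{level} and \eqref{wsum}, the synthesis operator of the $\varphi^l_{j,\g}$, which maps into $H$, is then close in norm to a unitary operator onto $H$. This proves (2).

To obtain (3) we orthonormalize by means of \eqref{gs}. Let $T_\varphi$ be the synthesis operator of the levels $j\ge1$. Let $L^2_\sigma$ be the Sobolev space of order $\sigma$, and let $\ell^2_\sigma$ be the sequence space with squared norm $\sum4^{j\sigma}|c^l_{j,\g}|^2$. For $\sigma=\pm s$, summing geometric series gives
\[
\sum_{j\ge1}4^{j\sigma}w_{s+1}(2^{-j}\xi)^2\le C(1+|\xi|)^{2\sigma}.
\]
So by \eqref{level} the map $T_\varphi^*:L^2_{\sigma}\to\ell^2_{\sigma}$ has norm at most $C\max_l\|\hat\varphi^l/w_{s+1}\|_\Xi$. By duality the same bound holds for $T_\varphi:\ell^2_s\to L^2_s$. These bounds apply also to $\psi$ and to $\varphi-\psi$, and $T_\psi^*T_\psi=1$. Hence, if \eqref{close} is small enough, $\Gamma=T_\varphi^*T_\varphi$ satisfies $\|1-\Gamma\|\le1/2$ on $\ell^2_s$.

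Form the spaces $\cU_j$ from the $\varphi^l$. The projection of $\varphi^l$ onto $\cU_0\ominus\cU_1$ is
\[
\zeta^l=\varphi^l-\sum_{i\ge0}T_\varphi(1-\Gamma)^iT_\varphi^*\varphi^l .
\]
The $i$-th term has norm $O(2^{-i})$ in $L^2_s$. It is supported in a ball about $0$ of radius $O(i+1)$, because the supports of the $\varphi^l_{j,\g}$ with $j\ge1$ have bounded diameter. By the Sobolev embedding theorem, the derivatives of $\zeta^l$ of order less than $s-n/2$ are continuous and decay exponentially.

The Gram matrix $G(x)$ of the vectors $\hat\zeta^l_x$ has exponentially decaying Fourier coefficients, so it is real-analytic on $\T^n$. It is positive definite, because the integer translates of the $\zeta^l$ form a Riesz basis of $\cU_0\ominus\cU_1$. So $G^{-1/2}$ is real-analytic, and its Fourier coefficients also decay exponentially. Multiplying the row $(\hat\zeta^l)$ by $G^{-1/2}$ therefore gives functions with the same smoothness and with exponential decay, whose integer translates are an orthonormal basis of $\cU_0\ominus\cU_1$. By \eqref{gs} they generate an orthonormal wavelet basis of $H$. For large $s$ they are localized, by the remark ending Section 1. Since $s$ can be arbitrarily large, (3) follows.
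\end{proof}

Exponential decay cannot be improved to compact support, except in the obvious case. For divergence-free fields this is the theorem of Lemari\'e-Rieusset \cite{Le3}.

\begin{theorem}\label{cpt}
An invariant subspace has an orthonormal wavelet basis with localized, compactly supported generators if and only if its symbol is constant.
\end{theorem}

\begin{proof}
If $p$ is constant, multiply tensor product Daubechies wavelets \cite{Da} by the vectors of an orthonormal basis of $\ran p$.

Conversely, let such generators $\psi^l$ be given. We use the notation of the proof of Theorem \ref{riesz}, where now $Q=TT^*$. The diagonal entry of $Q$ at the site $\xi$ is
\[
\sum_{j\ge0}\sum_l\hat\psi^l(2^{-j}\xi)\hat\psi^l(2^{-j}\xi)^* .
\]
This extends to an entire function of $\xi$, since the $\hat\psi^l$ are entire and vanish at $0$.

The space $\{f:\hat f_x\in V(x)\text{ a.e.}\}$ is spanned by the wavelets of negative level. So there are $q$ of these wavelets, $f_1,\dots,f_q$, whose fibres form a basis of $V(x)$ for $x$ in a set of positive measure. They have compact support, so the Gram matrix $G(x)$ of their fibres has trigonometric polynomial entries. Hence $\det G\neq0$ almost everywhere. With $\hat f=(\hat f_1,\dots,\hat f_q)$, the diagonal entry of $\Pi$ at $\xi$ is then $\hat f(\xi)G(\xi)^{-1}\hat f(\xi)^*$ almost everywhere. Since $P=\Pi+Q$, the function $(\det G)p$ extends to an entire function. Thus $p$ extends meromorphically to $\C^n$, and the extension satisfies $p(2\zeta)=p(\zeta)$.

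Let $\zeta$ lie in the polar set of $p$. Then so do all the points $2^{-j}\zeta$. Hence the finite exponential sum
\[
z\mapsto\det G(z\zeta)=\sum_\nu c_\nu e^{2\pi iz\,\nu\cdot\zeta}
\]
vanishes at every $z=2^{-j}$, and so identically. This forces $\nu\cdot\zeta=\nu'\cdot\zeta$ for two distinct frequencies $\nu,\nu'$ of $\det G$. So the polar set lies in finitely many complex hyperplanes with real equations. Being empty or of pure codimension one, it is a union of such hyperplanes.

The real points of such a hyperplane lie in no proper analytic subset of it. A pole along the hyperplane would therefore make $p$ unbounded on $\R^n$, which is impossible. So $p$ is entire, and $p(\zeta)=\lim_jp(2^{-j}\zeta)$ is constant.
\end{proof}

Some natural questions remain. When $A=2I$ and $E$ is trivial over $M$, the wavelets of Meyer \cite{Me} multiplied by a frame of $E$ attain the lower bound $q=r$ of Theorem \ref{main}. By (K4) this covers all stably trivial $E$ with $r\ge n/2$. We do not know the least $q$ in general, even for the example on $\C^3$ above. For real-valued wavelets one expects a version of Theorem \ref{main} in $KR$-theory. Finally, we do not know for which constant rank operators the compactly supported Riesz bases of Theorem \ref{exp} can be chosen to have compactly supported dual wavelets, as they can for the divergence \cite{Le1}.

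\end{document}
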